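\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[small]{titlesec}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\centerline{\bf \large A short proof of the interior estimates for the K\"ahler-Ricci flow}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the Sherman-Weinkove interior estimates for the K\"ahler-Ricci flow, at all orders, from one application of the maximum principle. The argument also lowers the exponents in the curvature bounds.
\end{abstract}

\section{Introduction}

On a K\"ahler manifold $(M,\hat{\omega})$ with $\dim_{\mathbb{C}} M=n$, consider a smooth family of K\"ahler metrics $\omega=\omega(t)$, $0\le t\le T$, evolving by the K\"ahler-Ricci flow
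\begin{equation} \label{krf}
\partial_t \omega = -\Ric(\omega), \qquad \omega(0)=\omega_0.
\end{equation}
Write $B_r$ for the $\hat{\omega}$-ball of radius $r$ about a fixed point $p\in M$. We consider those radii $r\in(0,1)$ for which $\ov{B_r}$ is a compact subset of a holomorphic chart. The full (real) covariant derivatives of $\omega$ and $\hat{\omega}$ are denoted by $\nabla$ and $\hat{\nabla}$. We prove the following.

\begin{theorem} \label{main}
Suppose that, for some $N>1$,
\begin{equation} \label{assume}
N^{-1}\hat{\omega} \le \omega \le N\hat{\omega} \quad \textrm{on } \ov{B_r}\times[0,T].
\end{equation}
Then at every point of $B_{r/2}\times(0,T]$ we have
\begin{enumerate}
\item[(i)] $\displaystyle |\hat{\nabla}\omega|^2_{\omega} \le C\frac{N^3}{r^2t}$,
\item[(ii)] $\displaystyle |\Rm|^2_{\omega} \le C_0\frac{N^6}{r^4t^2}$,
\item[(iii)] $\displaystyle |\nabla^m\Rm|^2_{\omega} \le C_m\left(\frac{N^3}{r^2t}\right)^{m+2}$ for every $m\ge1$,
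\end{enumerate}
where the constants $C, C_0, C_1,\ldots$ are determined by $\hat{\omega}$ and $T$. The same bounds hold with $1$ in place of $t$, for constants which depend in addition on $\omega_0$.
\end{theorem}

This contains the main theorem of Sherman and Weinkove \cite{ShW}, which is the same statement with $N^8$ in (ii) and $N^4$ in (iii). Our proof also gives their Corollary 1.2, with explicit exponents and without elliptic theory.

\begin{corollary} \label{cor}
If (\ref{assume}) holds then, for every $m\ge0$,
\begin{equation} \label{corest}
|\hat{\nabla}^m\omega|_{\hat{\omega}} \le C_m\frac{N^{2m+1}}{r^m\,t^{m/2}} \quad \textrm{on } B_{r/2}\times(0,T],
\end{equation}
with $C_m$ determined by $m$, $\hat{\omega}$ and $T$. The factor $t^{m/2}$ can be dropped if $C_m$ may depend on $\omega_0$ as well.
\end{corollary}

Estimates of this kind are a substitute for Evans-Krylov theory; see \cite{ChL} for a recent use. The proof in \cite{ShW} has three stages, carried out on shrinking balls. The first is a local Calabi estimate for $S=|\hat{\nabla}\omega|^2$. The second and hardest bounds the curvature by means of a quotient $|\Rm|^2/(K-\tilde{S})$, with $\tilde{S}$ built from $S$ and the trace of $\omega$, and requires balancing sixteen terms. The third is an induction in the style of Shi \cite{Shi}. Related local estimates appear in \cite{ShW2}, \cite[Appendix A]{LZ} and \cite[Lemma 2.1]{CL}, and for compact manifolds see \cite{SoW}. For the more general pluriclosed flow, Jordan and Streets \cite{JS} follow a Calabi estimate with a blow-up argument, which leaves the dependence on $N$ unspecified.

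Here the three stages become one. Let $X$ be the tensor of Christoffel symbols in a chart. Since the curvature is a component of $\nabla X$, it is enough to bound $X,\nabla X,\ldots,\nabla^{m-1}X$. We measure all of these by one weighted supremum $\Lambda$, and use this unknown number in the coefficients of a linear combination of their squared norms and the trace of the metric. The combination is a subsolution of the heat equation. Its maximum is bounded below by a fixed positive constant, while its boundary values are at most $CN^2/\Lambda$. Hence $\Lambda\le CN^2$. No derivative has to be bounded in advance, so there is no quotient, no sequence of balls and no passage to a limit.

Several ingredients are borrowed. The identities (\ref{calabi}) and (\ref{trace}), which we rederive, go back to Calabi \cite{Ca}, Aubin \cite{A} and Yau \cite{Y}, and for the flow to Cao \cite{Cao} and Phong-Sesum-Sturm \cite{PSS}. When $m=1$ our test function is essentially that of \cite[Section 2]{ShW}. Weighted sums of squared derivatives belong to Bernstein's method, as used by Bando \cite{B} and Shi \cite{Shi} (cf. \cite{CK}). Gill \cite{G} applies the maximum principle to derivatives of a difference of connections, after bounding the curvature. A weighted supremum much like $\Lambda$ selects the blow-up points in \cite{JS}, and estimating such a supremum in terms of itself is familiar from interior Schauder theory \cite[Chapter 6]{GT}. What we add is the observation that, once the Bernstein sum is normalized by $\Lambda$, it absorbs all the nonlinear terms.

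In Sections \ref{secevol} and \ref{secbound} we take $\hat{\omega}$ to be Euclidean. Thus $g=g(t)$ is a solution of the flow on $Q=\{z\in\mathbb{C}^n : |z|\le r\}\times[0,T]$ with
\begin{equation} \label{flat}
N^{-1}(\delta_{ij}) \le (g_{i\ov{j}}) \le N(\delta_{ij}),
\end{equation}
and constants $C$ depend only on $n$ and the order of differentiation. Unmarked norms always refer to $g$. Section \ref{secevol} collects the evolution equations and Section \ref{secbound} contains the maximum principle argument. We return to a general $\hat{\omega}$ in Sections \ref{secthm} and \ref{seccor}, where Theorem \ref{main} and Corollary \ref{cor} are deduced.

\section{Evolution of the connection} \label{secevol}

Put $\Box=\partial_t-\Delta$, where $\Delta=\frac12 g^{a\ov{b}}(\nabla_a\nabla_{\ov{b}}+\nabla_{\ov{b}}\nabla_a)$ is half the rough Laplacian. For real functions $u$ and $v$,
\begin{equation} \label{product}
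\Box(uv)=u\,\Box v+v\,\Box u-\langle\nabla u,\nabla v\rangle.
\end{equation}
We regard $X^l_{ij}=g^{l\ov{q}}\partial_i g_{j\ov{q}}$ as a tensor, the difference between the connection of $g$ and the flat one, and we set
\[
X_k=\nabla^{k-1}X, \qquad k\ge1.
\]
The curvature is given by $R_{i\ov{b}j}{}^l=-\nabla_{\ov{b}}X^l_{ij}$. Differentiating this identity shows that
\begin{equation} \label{rm}
|\nabla^{k-2}\Rm|\le C|X_k|, \qquad k\ge2.
\end{equation}
The flow equation and the second Bianchi identity give
\begin{equation} \label{heatX}
\partial_tX^l_{ij}=-\nabla_iR_j{}^l=-g^{a\ov{b}}\nabla_aR_{i\ov{b}j}{}^l=g^{a\ov{b}}\nabla_a\nabla_{\ov{b}}X^l_{ij}.
\end{equation}

Now let $Y$ be any tensor with only unbarred indices which solves $\partial_tY=g^{a\ov{b}}\nabla_a\nabla_{\ov{b}}Y$. Write $\mathcal{R}Y=g^{a\ov{b}}[\nabla_a,\nabla_{\ov{b}}]Y$. This is the Ricci endomorphism acting on each index of $Y$ in turn, with a plus sign for upper indices and a minus sign for lower ones. Then $\Box Y=\frac12\mathcal{R}Y$, while the variation of the metric contributes $-\langle\mathcal{R}Y,Y\rangle$ to $\partial_t|Y|^2$. The Ricci terms therefore cancel:
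\[
\Box|Y|^2=2\,\mathrm{Re}\langle\Box Y,Y\rangle-\langle\mathcal{R}Y,Y\rangle-|\nabla Y|^2=-|\nabla Y|^2.
\]
By (\ref{heatX}) we may take $Y=X$, and so
\begin{equation} \label{calabi}
\Box|X_1|^2=-|X_2|^2.
\end{equation}
We may also take for $Y$ a coordinate field $\partial_j$, as it is holomorphic and independent of $t$. Since $\nabla_i\partial_j=X^l_{ij}\partial_l$, it follows from (\ref{flat}) that the trace $u=\sum_jg_{j\ov{j}}=\sum_j|\partial_j|^2$ satisfies
\begin{equation} \label{trace}
\Box u=-\sum_j|\nabla\partial_j|^2\le-\frac1N|X_1|^2, \qquad 0\le u\le nN.
\end{equation}

For $k\ge2$ only the shape of the equation matters. Let $*$ denote a linear combination of contractions, formed using $g$ and the complex structure. The Ricci identities and the formula for $\partial_tX$ give the usual commutation rule (cf. \cite{H})
\[
\Box\nabla Y=\nabla\Box Y+\Rm*\nabla Y+\nabla\Rm*Y
\]
for an arbitrary tensor $Y$. Applying it $k-1$ times to $\Box X=\Rm*X$, we get
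\[
\Box X_k=\sum_{j=2}^{k+1}\nabla^{j-2}\Rm*X_{k+2-j}.
\]
In view of (\ref{rm}), this yields
\begin{equation} \label{higher}
\Box|X_k|^2\le-|X_{k+1}|^2+C|X_k|\sum_{j=2}^{k+1}|X_j|\,|X_{k+2-j}|,
\end{equation}
where the variation of the metric has been included in the term $j=2$.

\section{Bound on the connection and its derivatives} \label{secbound}

Fix $m\ge1$ and a number $\sigma\ge0$ such that
\begin{equation} \label{sigma}
\sigma^k|X_k|^2\le1 \quad \textrm{on } Q\cap\{t=0\}, \quad \textrm{for } 1\le k\le m.
\end{equation}
The choice $\sigma=0$ is always allowed. We will show that, for $1\le k\le m$,
\begin{equation} \label{key}
|X_k|^2\le C\left(\frac{N^3}{r^2}+\frac{N^2}{t+\sigma}\right)^k \quad \textrm{when } |z|\le\frac r2, \ \ 0<t\le T.
\end{equation}

We use the weight $w=\tau\psi^2$, where
\[
\psi=1-\frac{|z|^2}{r^2}, \qquad \tau=\frac{r^2(t+\sigma)}{r^2+N(t+\sigma)}.
\]
Observe that $0\le\tau\le\min(t+\sigma,r^2/N)$ and $\tau'\le1$. By (\ref{flat}) we have $|\nabla\psi|^2\le2N/r^2$ and $\Box\psi\le nN/r^2$ on $Q$. Hence
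\begin{equation} \label{weight}
\Box w\le2n+1, \qquad |\nabla w|^2\le8w.
\end{equation}
Define the number
\[
\Lambda=\max_{1\le k\le m}\ \max_Q\ w\,|X_k|^{2/k}.
\]
Since $1/\tau=N/r^2+1/(t+\sigma)$, and $\psi\ge3/4$ for $|z|\le r/2$, the estimate (\ref{key}) will follow from $\Lambda\le CN^2$. In proving this we may assume that $\Lambda\ge1$. With $\eta=w/\Lambda$, the definition of $\Lambda$ says that
\begin{equation} \label{normal}
\eta^k|X_k|^2\le1 \quad \textrm{on } Q, \quad \textrm{for } 1\le k\le m,
\end{equation}
and that equality holds for some $k$ at some point.

We compute the evolution of the quantities in (\ref{normal}) in terms of
\[
e_k=\eta^{(k-1)/2}|X_k|, \qquad 1\le k\le m+1.
\]
From (\ref{weight}) we have $\Box\eta^k\le k\eta^{k-1}\Box\eta\le C\Lambda^{-1}\eta^{k-1}$ and $|\nabla\eta^k|\le C\Lambda^{-1/2}\eta^{k-1/2}$. Since $\bigl|\nabla|X_k|^2\bigr|\le2|X_k||X_{k+1}|$, the product rule (\ref{product}) gives
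\begin{equation} \label{cutoff}
\Box\bigl(\eta^k|X_k|^2\bigr)\le\eta^k\,\Box|X_k|^2+\frac{C}{\Lambda}e_k^2+\frac{C}{\sqrt{\Lambda}}e_ke_{k+1}.
\end{equation}
When $k=1$ the first term on the right equals $-e_2^2$, by (\ref{calabi}). When $2\le k\le m$ we use (\ref{higher}). There the index $k+2-j$ lies between $1$ and $k$, so that (\ref{normal}) applies to the last factor:
\begin{align*}
\eta^k\,\Box|X_k|^2&\le-e_{k+1}^2+Ce_k\sum_{j=2}^{k+1}e_j\cdot\eta^{(k+2-j)/2}|X_{k+2-j}|\\
&\le-e_{k+1}^2+Ce_k\sum_{j=2}^{k+1}e_j.
\end{align*}
Substitute into (\ref{cutoff}), and use Young's inequality and $\Lambda\ge1$. We obtain a constant $A=A(n,m)\ge1$ such that
\begin{align}
\Box\bigl(\eta|X_1|^2\bigr)&\le-\frac12e_2^2+\frac{A}{\Lambda}e_1^2, \label{one}\\
\Box\bigl(\eta^k|X_k|^2\bigr)&\le-\frac12e_{k+1}^2+A\sum_{j=2}^ke_j^2, \qquad 2\le k\le m. \label{rest}
\end{align}
The essential point is that $e_1=|X_1|$ occurs only in (\ref{one}), where it carries the factor $1/\Lambda$.

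Now put $\ve=1/(4A)$ and consider the smooth function
\[
F=\frac{AN}{\Lambda}\,u+\sum_{k=1}^m\ve^{k-1}\eta^k|X_k|^2.
\]
By (\ref{trace}), the contribution of $u$ to $\Box F$ cancels the last term of (\ref{one}). What remains is
\[
\Box F\le\sum_{j=2}^{m+1}\Bigl(-\frac12\ve^{j-2}+A\sum_{k=j}^m\ve^{k-1}\Bigr)e_j^2\le0,
\]
because $A\sum_{k\ge j}\ve^{k-1}\le2A\ve^{j-1}=\frac12\ve^{j-2}$. By the maximum principle, $F$ attains its maximum over $Q$ at a point where $|z|=r$ or $t=0$. In the first case $\eta=0$ there. In the second $\eta\le\sigma/\Lambda$, so that $\eta^k|X_k|^2\le1/\Lambda$ by (\ref{sigma}). On the other hand, $F\ge\ve^{m-1}$ at a point of equality in (\ref{normal}). As $u\le nN$, we conclude that
\[
\ve^{m-1}\le\max_QF\le\frac{nAN^2+2}{\Lambda}.
\]
Thus $\Lambda\le CN^2$, which proves (\ref{key}).

\section{Proof of Theorem \ref{main}} \label{secthm}

It remains to apply (\ref{key}) in coordinates. All the balls $B_{r/2}$ lie in one compact set $K$, namely $K=\ov{B_{r_*/2}}$ with $r_*$ the supremum of the permitted radii. Fix a finite cover of $K$ by holomorphic charts. Translating these charts, we find $c\in(0,1/8]$ such that each $x\in K$ is the center of a coordinate ball $\{|z|\le c\}$ on which $c(\delta_{ij})\le(\hat{g}_{i\ov{j}})\le c^{-1}(\delta_{ij})$. We may arrange that these balls stay within fixed compact subsets of the charts, so that the derivatives of $\hat{g}_{i\ov{j}}$ are bounded on them independently of $x$. From now on constants may depend on $c$, on these bounds and on $T$.

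Let $x\in B_{r/2}$. The points of $\{|z|\le cr\}$ are at $\hat{\omega}$-distance at most $\sqrt{2c}\,r\le r/2$ from $x$, so they belong to $B_r$. Hence (\ref{key}) holds at $x$, with $cr$ and $N/c$ in place of $r$ and $N$. For the first assertion of the theorem, take $\sigma=0$ and set $P=N^3/(r^2t)$. For the second, note that (\ref{sigma}) holds for some $\sigma>0$ depending only on $m$, $\omega_0$ and the fixed charts, and set $P=N^3/r^2$. Since $r<1$ and $t\le T$, in either case $N^3\le CP$, and for each $k\ge1$
\begin{equation} \label{final}
|X_k|^2\le C_kP^k \quad \textrm{on } \{x\}\times(0,T].
\end{equation}

Parts (ii) and (iii) follow at once from (\ref{rm}) and (\ref{final}). For (i) we use $\hat{\nabla}_ig_{j\ov{q}}=(X^l_{ij}-\hat{\Gamma}^l_{ij})g_{l\ov{q}}$, where $\hat{\Gamma}^l_{ij}$ are the Christoffel symbols of $\hat{g}$ in the chart. These are bounded and have three indices, so $|\hat{\Gamma}|^2\le CN^3$. Therefore $|\hat{\nabla}\omega|^2\le C(|X_1|^2+N^3)\le CP$, and the theorem is proved. \qed

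\section{Proof of Corollary \ref{cor}} \label{seccor}

We continue to work at $x$, and write $D$ for the flat connection of the chart. Every tensor $Y$ satisfies $DY=\nabla Y+X*Y+\ov{X}*Y$. As $\nabla\omega=0$, repeated use of this formula expresses $D^j\omega$ as a sum of terms $Z_1*\cdots*Z_s*\omega$, in which $Z_a$ is $X_{k_a}$ or its conjugate and $k_1+\cdots+k_s=j$. So $|D^j\omega|\le CP^{j/2}$ by (\ref{final}). The tensor $D^j\omega$ has $j+2$ indices, and hence
\[
|D^j\omega|_{\hat{\omega}}\le N^{(j+2)/2}|D^j\omega|\le CN(NP)^{j/2}.
\]
Finally, $\hat{\Gamma}$ and its derivatives are bounded and $NP\ge1/C$, so that
\[
|\hat{\nabla}^m\omega|_{\hat{\omega}}\le C\sum_{j=0}^m|D^j\omega|_{\hat{\omega}}\le CN(NP)^{m/2}.
\]
The two choices of $P$ give the two assertions of the corollary. \qed

\begin{thebibliography}{99}
\small

\bibitem{A} Aubin, T., \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) {\bf 102} (1978), 63--95.

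\bibitem{B} Bando, S., \emph{Real analyticity of solutions of Hamilton's equation}, Math. Z. {\bf 195} (1987), 93--97.

\bibitem{Ca} Calabi, E., \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. {\bf 5} (1958), 105--126.

\bibitem{Cao} Cao, H.-D., \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. {\bf 81} (1985), 359--372.

\bibitem{CL} Chau, A. and Lee, M.-C., \emph{The K\"ahler Ricci flow around complete bounded curvature K\"ahler metrics}, arXiv:1904.02233.

\bibitem{CK} Chow, B. and Knopf, D., \emph{The Ricci flow: an introduction}, Math. Surveys Monogr. 110, Amer. Math. Soc., 2004.

\bibitem{ChL} Chow, B. and Liao, Y., \emph{A geometric K\"ahler-Ricci flow proof of the Calabi-Yau theorem}, arXiv:2611.12800.

\bibitem{GT} Gilbarg, D. and Trudinger, N. S., \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

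\bibitem{G} Gill, M., \emph{Collapsing of products along the K\"ahler-Ricci flow}, arXiv:1203.3781.

\bibitem{H} Hamilton, R. S., \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. {\bf 17} (1982), 255--306.

\bibitem{JS} Jordan, J. and Streets, J., \emph{On a Calabi-type estimate for pluriclosed flow}, arXiv:1909.00808.

\bibitem{LZ} Lott, J. and Zhang, Z., \emph{Ricci flow on quasiprojective manifolds II}, arXiv:1309.6252.

\bibitem{PSS} Phong, D. H., Sesum, N. and Sturm, J., \emph{Multiplier ideal sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. {\bf 15} (2007), 613--632.

\bibitem{ShW} Sherman, M. and Weinkove, B., \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. {\bf 257} (2012), 491--501; arXiv:1107.1853.

\bibitem{ShW2} Sherman, M. and Weinkove, B., \emph{Local Calabi and curvature estimates for the Chern-Ricci flow}, arXiv:1301.1622.

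\bibitem{Shi} Shi, W.-X., \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. {\bf 30} (1989), 223--301.

\bibitem{SoW} Song, J. and Weinkove, B., \emph{Lecture notes on the K\"ahler-Ricci flow}, arXiv:1212.3653.

\bibitem{Y} Yau, S.-T., \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
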